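\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}\newcommand{\BK}{\mathbb K}
\newcommand{\BF}{\mathbb F}\newcommand{\BQ}{\mathbb Q}
\newcommand{\ot}{\otimes}\newcommand{\op}{\oplus}
\newcommand{\aaa}{\mathbf a}\newcommand{\bbb}{\mathbf b}\newcommand{\ccc}{\mathbf c}
\newcommand{\bR}{\mathbf R}\newcommand{\bQ}{\mathbf Q}
\newcommand{\Mone}{M_{\langle 1\rangle}}\newcommand{\Mtwo}{M_{\langle 2\rangle}}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\rank}{rank}

\title{Optimal lower bounds on tensor rank from geometric rank}
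\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest tensor rank of a concise tensor with given dimensions and given
geometric rank $g\geq 3$. We prove that a concise $1_*$-generic tensor in
$\BC^m\ot\BC^m\ot\BC^m$ has rank at least $2m-g$, answering a question of Geng and Landsberg,
and we describe the cases of equality. The bounds improve when the slice rank exceeds the
geometric rank, and they reach $3m-2g$ for primitive tensors.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The rank $\bR(T)$ of a tensor $T\in\BC^\aaa\ot\BC^\bbb\ot\BC^\ccc$ counts the multiplications
needed to evaluate the associated bilinear map, and few methods bound it from below. The
\emph{geometric rank} $GR(T)$ of Kopparty, Moshkovitz and Zuiddam \cite{KMZ} is the codimension
of the zero set of that map.

Geng and Landsberg found that small geometric rank forces large tensor rank. They proved
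\cite[Thm.~3.3]{GL} that a concise tensor with $4<\aaa\leq\bbb\leq\ccc$ and $GR(T)\leq3$ has
$\bR(T)\geq\bbb+\lceil\frac{\aaa-1}2\rceil-2$, and that $\bR(T)\geq 2m-3$ if in addition all
three dimensions equal $m$ and $T$ is $1_*$-generic. They asked \cite[Question~4.3]{GL} whether
every concise $1_*$-generic tensor satisfies $\bR(T)\geq 2m-GR(T)$. Their proof uses the
classification of spaces of matrices of rank at most three. Since then Geng \cite{Geng} has
classified the tensors of geometric rank three and introduced \emph{primitive} tensors, and
Dole\v z\'alek, Pielasa and Wu \cite{DPW} have studied the rank loci that make geometric rank
small. We know of no later improvement of the rank bounds.

In this paper we prove the following for concise tensors.
\begin{itemize}
\item The question has a positive answer. In fact $\bR(T)\geq 2m-GR(T)+h$ for $1_*$-generic $T$,
where $h$ is the slice rank minus the geometric rank. Without any genericity,
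$2\bR(T)\geq\aaa+\bbb+\ccc-GR(T)+3h$ (Theorem \ref{main}).
\item Primitive tensors satisfy $\bR(T)\geq\aaa+\bbb+\ccc-2GR(T)$ (Theorem \ref{prim}).
\item For all dimensions $\aaa\leq\bbb\leq\ccc$ and every geometric rank $g\geq3$ that occurs, the
smallest rank is exactly $\max\{\ccc,\lceil\frac{\aaa+\bbb+\ccc-g}2\rceil\}$. The bound $2m-g$
and both coefficients of $h$ are optimal as well (Theorem \ref{sharp}).
\item The tensors attaining the bounds without the terms in $h$ have explicit normal forms
(Theorem \ref{equal}).
\end{itemize}

No classification results are used. The bounds without $h$ have a short proof, given in
\S\ref{elem}. The stronger ones come from valuations on the function field of a component of
the zero set (Lemma \ref{key}). The extremal tensors are constructed in \S\ref{examples}.

\section{Definitions and Notation}

Let $A,B,C$ be complex vector spaces of dimensions $\aaa,\bbb,\ccc$. We view
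$T\in A\ot B\ot C$ as a trilinear form on $A^*\times B^*\times C^*$, and elements of $B\ot C$
as matrices or as bilinear forms on $B^*\times C^*$. Contraction gives three spaces of matrices
$T(A^*)$, $T(B^*)$, $T(C^*)$. The tensor is \emph{concise} if their dimensions are
$\aaa,\bbb,\ccc$. We write $r_A,r_B,r_C$ for the largest ranks occurring in them. When
$\aaa=\bbb=\ccc=m$, the tensor is \emph{$1_A$-generic} if $r_A=m$, \emph{$1_*$-generic} if one of
$r_A,r_B,r_C$ equals $m$, and \emph{$1$-generic} if all three do. A $1$-generic tensor is concise.

The \emph{rank} $\bR(T)$ is the least number of terms in an expression
$T=\sum_j a_j\ot b_j\ot c_j$. The \emph{subrank} $\bQ(T)$ is the largest $d$ such that $T$
restricts to $\Mone^{\op d}=\sum_{j=1}^d e_j\ot e_j\ot e_j$. The \emph{slice rank} $SR(T)$ is the
least total codimension of subspaces $A'\subset A^*$, $B'\subset B^*$, $C'\subset C^*$ with
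$T(A',B',C')=0$.

For a subspace $E\subset B\ot C$ put
$$Z(E)=\{(\beta,\gamma)\in B^*\times C^*\mid M(\beta,\gamma)=0\ \text{for all }M\in E\},
\qquad GR(E)=\codim Z(E),$$
and let $GR(T)=GR(T(A^*))$. We use the following facts from \cite{KMZ}. One has
$GR(T)=GR(T(B^*))=GR(T(C^*))$, $\bQ(T)\leq GR(T)\leq SR(T)$, and
\begin{equation}\label{strata}
GR(E)=\min_r\big(r+\codim_E\{M\in E\mid \rank M\leq r\}\big).
\end{equation}
In particular $GR(T)\leq r_A$. Geometric rank is subadditive, additive under direct sums, and
does not increase under restriction or passage to a limit. So restricting $T$ to a hyperplane in
one factor lowers it by at most one. Slice rank is also additive under direct sums \cite{Gow}
and does not increase in a limit \cite{ST}.

\begin{definition}
A tensor $T$ is \emph{primitive} if no restriction to a hyperplane of $A^*$, $B^*$ or $C^*$
lowers its geometric rank.
\end{definition}

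This rephrases the definition in \cite{Geng}. Equivalently, every hyperplane of $T(A^*)$,
$T(B^*)$ or $T(C^*)$ has geometric rank $GR(T)$, so primitivity does not depend on the ambient
space. The zero tensor is primitive.

\begin{definition}
A variety $\Lambda\subset B^*\times C^*$ is \emph{nondegenerate} if its two projections span
$B^*$ and $C^*$. A \emph{ladder} of length $\ell$ for $E\subset B\ot C$ is a sequence
$(\beta_1,\gamma_1),\dots,(\beta_\ell,\gamma_\ell)$ of points outside $Z(E)$ such that
$(\beta_i,\gamma_j)\in Z(E)$ whenever $i<j$.
\end{definition}

\section{Statements of main results}

\begin{theorem}\label{main}
Let $T\in A\ot B\ot C$ be concise, and put $g=GR(T)$ and $h=SR(T)-GR(T)\geq0$. Then
\begin{align}
\bR(T)&\geq \aaa+r_A-g+h,\label{ineq1}\\
2\bR(T)&\geq \aaa+\bbb+\ccc-g+3h.\label{ineq2}
\end{align}
In particular, a concise $1_*$-generic tensor in $\BC^m\ot\BC^m\ot\BC^m$ has rank at least
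$2m-g+h$.
\end{theorem}

Already for $g=3$, the bound \eqref{ineq2} is strictly stronger than the first bound of
\cite[Thm.~3.3]{GL}, in all dimensions. The last assertion resembles the Alder--Strassen bound
\cite{AS}, which is $2m-t$ for an $m$-dimensional unital associative algebra with $t$ maximal
two-sided ideals.

\begin{theorem}\label{prim}
Let $T\in A\ot B\ot C$ be concise and primitive. Then
$$\bR(T)\geq\aaa+\bbb+\ccc-2GR(T),$$
and the inequality is strict unless $r_A=r_B=r_C=GR(T)$.
\end{theorem}

Theorem \ref{prim} is an equality for direct sums of the skew-symmetric $3\times3\times3$ tensor.
It recovers Winograd's bound $\bR(\Mtwo)\geq7$ for $2\times2$ matrix multiplication, and it
yields bounds of the form $3m-O(\sqrt m)$; see \S\ref{primex}. For comparison, the explicit
tensors of \cite{AFT} have rank at least $3m-O(\log m)$.

\begin{theorem}\label{sharp}\
\begin{enumerate}
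\item Let $3\leq g\leq\aaa\leq\bbb\leq\ccc$. Put $\ccc_{\max}=(g-1)(\bbb-1)+\aaa$ if $g<\aaa$, and
$\ccc_{\max}=\aaa\bbb$ if $g=\aaa$. Concise tensors of geometric rank $g$ exist in $A\ot B\ot C$ if
and only if $\ccc\leq\ccc_{\max}$, and then their smallest rank is
$$\max\Big\{\ccc,\ \Big\lceil\frac{\aaa+\bbb+\ccc-g}2\Big\rceil\Big\}.$$
\item Let $3\leq g\leq r\leq m$. The smallest rank of a concise tensor in
$\BC^m\ot\BC^m\ot\BC^m$ with geometric rank $g$ and $r_A=r$ is $\max\{m+r-g,\ 2m-r\}$. For $r=m$
this value, $2m-g$, is attained by a $1$-generic tensor.
\item Let $h\geq0$ and $2h+3\leq g\leq m-h$. The smallest rank of a concise tensor in
$\BC^m\ot\BC^m\ot\BC^m$ with geometric rank $g$ and slice rank $g+h$ is
$\lceil\frac{3m-g+3h}2\rceil$. Among the $1_*$-generic ones it is $2m-g+h$.
\end{enumerate}
\end{theorem}

In (3) the condition $g\leq m-h$ is necessary for existence. We do not determine the minima with
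prescribed slice rank when $g<2h+3$.

Call a concise tensor \emph{diagonal} if, in suitable bases, one of its three spaces of matrices
consists of square diagonal matrices.

\begin{theorem}\label{equal}
Let $T\in A\ot B\ot C$ be concise of geometric rank $g$.
\begin{enumerate}
\item $2\bR(T)=\aaa+\bbb+\ccc-g$ if and only if $T$ is a direct sum of at most three diagonal
tensors.
\item $\bR(T)=\aaa+r_A-g$ if and only if there are a space $L\subset B\ot C$ spanned by rank one
matrices and subspaces $B'\subset B^*$, $C'\subset C^*$ with the following two properties, where
$\pi$ is restriction to $B'\times C'$ and $n=r_A-\codim B'-\codim C'$:
\begin{itemize}
\item $L\cap\ker\pi\subset T(A^*)\subset L$;
\item in suitable bases, $\pi(L)$ is the space of all diagonal $n\times n$ matrices, padded with
zero rows and columns.
\end{itemize}
\end{enumerate}
In both cases $SR(T)=GR(T)$.
\end{theorem}

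The four theorems are proved in \S\ref{proofs}.

\section{Remarks on rank loci and primitive tensors}

\subsection{Two elementary inequalities}\label{elem}

\begin{proposition}\label{easy}
A concise tensor satisfies $\bR(T)\geq\bbb+\ccc-r_A$ and $\bR(T)\geq\aaa+r_A-\bQ(T)$.
\end{proposition}

\begin{proof}
Write $T=\sum_{j=1}^Ra_j\ot b_j\ot c_j$ with $R=\bR(T)$. For general $\alpha\in A^*$ all
$\alpha(a_j)$ are nonzero. Then $T(\alpha)$, of rank $r_A$, is the product of a $\bbb\times R$
matrix of rank $\bbb$ and an $R\times\ccc$ matrix of rank $\ccc$. Sylvester's inequality gives the
first claim.

By the Cauchy--Binet formula there is a set $I$ of $r_A$ indices such that $(b_j)_{j\in I}$ and
$(c_j)_{j\in I}$ are both linearly independent. The annihilator of $\{a_j\mid j\notin I\}$ has
dimension $d\geq\aaa-R+r_A$, and $T$ maps it injectively into the space of diagonal matrices
$\langle b_j\ot c_j\mid j\in I\rangle$. Some $d$ of the diagonal entries are coordinates on the
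image. Deleting the other rows and columns leaves $\Mone^{\op d}$, so $\bQ(T)\geq d$.
\end{proof}

For compression spaces the first inequality is \cite[Prop.~6.2]{GL}. Since $\bQ(T)\leq GR(T)$,
the second inequality gives \eqref{ineq1} without the term in $h$, and so answers
\cite[Question~4.3]{GL}. The sum of the two gives \eqref{ineq2} without the term in $h$.

\subsection{Zero sets of primitive tensors}

Restricting $T$ to a hyperplane $H\subset B^*$ replaces $Z(T(A^*))$ by its intersection with
$H\times C^*$, inside a space of one dimension less. This lowers the geometric rank exactly when
$H\times C^*$ contains a component of maximal dimension. The other factors behave in the same
way, and the zero set of a direct sum is the product of the zero sets, whose components are
cones. This proves:

\begin{observation}\label{crit}
$T$ is primitive if and only if all components of maximal dimension of $Z(T(A^*))$ and of
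$Z(T(C^*))$ are nondegenerate. A direct sum of primitive tensors is primitive.
\end{observation}

\begin{lemma}\label{short}
Let $T\neq0$ be primitive of geometric rank $g$, and let $\Lambda$ be a component of $Z(T(A^*))$ of
codimension $g$. Let $E\subset B\ot C$ be a subspace that contains $T(A^*)$ and vanishes on
$\Lambda$. Then every ladder for $E$ has length at most $g$, and at most $g-1$ if $r_A>g$.
\end{lemma}

\begin{proof}
From $\Lambda\subset Z(E)\subset Z(T(A^*))$ we get $GR(E)=g$. By \eqref{strata} there are $r\leq g$
and an irreducible variety $X\subset E$ of codimension $g-r$ consisting of matrices of rank at
most $r$. If $X$ lay in a hyperplane $H$ of $E$, then \eqref{strata} would give
$GR(H\cap T(A^*))\leq GR(H)\leq g-1$. This contradicts primitivity, because $H\cap T(A^*)$ has
codimension at most one in $T(A^*)$.

Let $(\beta_i,\gamma_i)_{i\leq\ell}$ be a ladder. Each $M\mapsto M(\beta_i,\gamma_i)$ is a nonzero
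linear form on $E$, hence is not identically zero on $X$. As $X$ is irreducible, all $\ell$ forms
are nonzero at some $M\in X$. The matrix $(M(\beta_i,\gamma_j))_{i,j}$ is then triangular and
invertible, so $\ell\leq\rank M\leq r\leq g$. If $\ell=g$, then $r=g$ and $X=E$, whence $r_A\leq g$.
\end{proof}

\section{Examples of tensors attaining the bounds}\label{examples}

In this section, vectors with different labels are distinct basis vectors.

\subsection{Tensors whose slice rank equals their geometric rank}

\begin{example}\label{family}
For $u,v\geq1$ and $w\geq0$, put $N=u+v+w$ and
$$K_{u,v,w}=\sum_{i=1}^{u+w}a_0\ot b_i\ot c_i+\sum_{i=u+1}^{N}a_i\ot b_0\ot c_i .$$
This tensor is concise with dimensions $(1+v+w,\,1+u+w,\,N)$, and it has $r_A=1+u+w$ and $r_C=2$.
Its slice rank is at most two, and keeping only $c_1,c_N$ gives $\Mone^{\op2}$, so $GR=SR=2$. For
$n\geq1$ and $g\geq3$ form the direct sum
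$$T_{u,v,w,n}=K_{u,v,w}\op\Big(\sum_{i=1}^na_i\ot b_i\ot c_0\Big)\op\Mone^{\op(g-3)}.$$
It is concise, with $GR=SR=g$, $r_A=u+w+g-1$, $r_C=n+g-1$, and
\begin{equation}\label{dims}
\aaa=v+n+w+g-2,\qquad\bbb=u+n+w+g-2,\qquad\ccc=u+v+w+g-2.
\end{equation}
Counting terms gives
\begin{equation}\label{count}
\bR(T_{u,v,w,n})\leq u+v+n+2w+g-3=\tfrac12(\aaa+\bbb+\ccc-g+w).
\end{equation}
\end{example}

\begin{remark}
Examples 5.9 and 5.10 of \cite{GL} are of this kind, with $g=3$. The latter is a direct sum of
three matrices and has rank $\frac{3m-3}2$, one more than the value printed there. Also,
$K_{1,1,m-2}$ is concise and $1_A$-generic, with geometric rank two and rank $2m-2$. Thus $2m-g$ is
attained for $g=2$ as well. This tensor should be added to the list of concise tensors in
\cite[Thm.~3.1]{GL}, whose members have rank $2m-1$.
\end{remark}

\begin{example}[A variant of the Coppersmith--Winograd tensors]\label{onegen}
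For $q\geq0$ define a tensor in $\BC^{q+3}\ot\BC^{q+3}\ot\BC^{q+3}$ by
\begin{align*}
W_q={}&\sum_{i=1}^q\big[(a_0+a_i)\ot(b_0+b_i)\ot(c_0+c_i)-a_i\ot b_i\ot c_i\big]\\
&+a_0\ot b'\ot c''+a''\ot b_0\ot c'+a'\ot b''\ot c_0 .
\end{align*}
If $\alpha$ is $1$ on $a_0,a',a''$ and $0$ on $a_1,\dots,a_q$, then
$$W_q(\alpha)=\sum_{i=1}^q(b_0+b_i)\ot(c_0+c_i)+b'\ot c''+b_0\ot c'+b''\ot c_0$$
has full rank. By cyclic symmetry $W_q$ is $1$-generic. After expansion every term involves
$a_0$, $b_0$ or $c_0$. So for $3\leq g\leq m$ the tensor
$T_{m,g}=W_{m-g}\op\Mone^{\op(g-3)}$ is $1$-generic, with $SR\leq g$ and $\bR\leq2m-g$.
Proposition \ref{easy} then forces $GR=SR=g$ and $\bR=2m-g$.
\end{example}

\begin{example}[Bipartite graphs]\label{graph}
Take a bipartite graph with vertices $a_1,\dots,a_\aaa$ and $b_1,\dots,b_\bbb$, with $\ccc$ edges
and no isolated vertex. The sum of $a_i\ot b_j\ot c_{ij}$ over the edges $a_ib_j$ is concise of rank
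$\ccc$. A matching of size $g$ gives $\bQ\geq g$, and a vertex cover of size $g$ gives $SR\leq g$.
If both exist, the geometric rank is $g$.
\end{example}

\subsection{Primitive tensors}\label{primex}

\begin{example}[Skew-symmetric matrices]\label{skew}
For $n\geq3$ let $\Omega_n$ be the concise tensor for which $\Omega_n(A^*)$ is the space of
skew-symmetric $n\times n$ matrices. The zero set $\{\beta\wedge\gamma=0\}$ is irreducible and
nondegenerate, of codimension $n-1$. The zero set $\{(M,\beta)\mid M\beta=0\}$ is the union of
$\{\beta=0\}$, of codimension $n$, and a vector bundle over $\{\beta\neq0\}$. The latter is
nondegenerate, since every $M$ of rank two occurs in it. So $\Omega_n$ is primitive with
$GR(\Omega_n)=n-1$. The direct sum of its three cyclic permutations has all dimensions equal to
$m=\binom n2+2n$, and Theorem \ref{prim} bounds its rank below by $3m-6(n-1)=3m-O(\sqrt m)$.

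The tensor $\Omega_3$ is the $3\times3$ determinant. It has slice rank $3$, because it is concise
and the cross product does not vanish on a product of two planes. The three matrices
$(e_i-e_j)\ot(e_i+e_j)$, $i<j$, and the transposes of the two with $i=1$, span a space containing
all skew-symmetric matrices and the invertible matrix $S=\mathrm{diag}(1,1,-2)$. This gives the
known bound $\bR(\Omega_3)\leq5$, cf.\ \cite{Der}. Hence $\Omega_3^{\op k}$ attains the bound
$9k-4k$ of Theorem \ref{prim}.
\end{example}

\begin{example}[Matrix multiplication]
The tensor $\Mtwo\in\BC^4\ot\BC^4\ot\BC^4$ is primitive of geometric rank $3$ \cite{Geng}, and
$r_A=4$. Theorem \ref{prim} gives $\bR(\Mtwo)>12-6$, which is Winograd's theorem \cite{Win}
over $\BC$.
\end{example}

\section{Proofs of main theorems}\label{proofs}

We first show that a short expression for a tensor produces a long ladder. Comparison with Lemma
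\ref{short} proves Theorem \ref{prim}. Theorem \ref{main} is then reduced to the primitive case,
and Theorems \ref{sharp} and \ref{equal} are deduced from it.

\subsection{A lemma on spaces spanned by rank one matrices}

The next lemma bounds rank by means of the dimension of a zero set. In this it is similar to the
Landsberg--Teitler bound for Waring rank \cite{LT} and its extensions \cite{Tei}. Sorting
coordinates by a valuation to obtain a flag is familiar from tropical linear spaces \cite{AK}.

\begin{lemma}\label{key}
Let $b_1\ot c_1,\dots,b_R\ot c_R$ be linearly independent, with the $b_j$ spanning $B$ and the
$c_j$ spanning $C$. Let $\Lambda\subset B^*\times C^*$ be irreducible and nondegenerate, and let $E$
be the space of linear combinations of the $b_j\ot c_j$ that vanish on $\Lambda$. Assume that each
$b_j\ot c_j$ has nonzero coefficient in some element of $E$. Then $E$ has a ladder of length at
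least $\dim\Lambda+\dim E-R$.
\end{lemma}

\begin{proof}
\emph{Step 1: fields and classes.}
Let $\BK$ be the function field of $\Lambda$. By nondegeneracy, $B$ and $C$ embed in $\BK$ as
$\BC$-subspaces. Put $n_j=b_jc_j\in\BK^\times$ and $\BF=\BC(n_1,\dots,n_R)$. Identifying
$x\in\BC^R$ with $M_x=\sum x_jb_j\ot c_j$, we have
$$E=\Big\{x\in\BC^R\ \Big|\ \sum_j x_jn_j=0\Big\}.$$
So the $n_j$ span a space of dimension $R-\dim E$, and the transcendence degree $d$ of $\BK$ over
$\BF$ is at least $\dim\Lambda+\dim E-R$. We will construct a ladder of length at least $d$. Note
that $\BK=\BF(b_1,\dots,b_R)$, as $c_j=n_j/b_j$.

Consider the sets $P\subset\{1,\dots,R\}$ such that $E$ is stable under setting the coordinates
outside $P$ to zero. They are closed under complements and intersections. Call the minimal nonempty
ones \emph{classes}. The classes partition $\{1,\dots,R\}$, and $P$ is a union of classes if and
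only if $\sum_{j\in P}x_jn_j=0$ for all $x\in E$. By the last hypothesis of the lemma, each class
contains the support of a nonzero element of $E$. Let $\BK_0$ be the field generated over $\BF$ by
the ratios $b_i/b_j$ with $i,j$ in a common class.

\smallskip
\emph{Step 2: one pair from one level of a valuation.}
Let $\nu$ be a valuation of $\BK$ that is trivial on $\BF$, so that $\nu(c_j)=-\nu(b_j)$. A
\emph{level} of $\nu$ is a nonempty set $P=\{j\mid\nu(b_j)=\lambda\}$. Suppose that
\begin{enumerate}
\item[(a)] $P$ is not a union of classes, or
\item[(b)] $\nu$ is trivial on $\BK_0$ (in which case $P$ is a union of classes).
\end{enumerate}
We claim that there is a pair $(\beta,\gamma)\notin Z(E)$ with
\begin{equation}\label{support}
\beta(b_j)=0\ \text{ if }\nu(b_j)>\lambda,\qquad\gamma(c_j)=0\ \text{ if }\nu(b_j)<\lambda .
\end{equation}

Let $\mathcal O$ be the valuation ring and $\kappa$ the residue field, and fix $k\in P$. For
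$j\in P$ the elements $b_j/b_k$ and $c_jb_k$ are units of $\mathcal O$. Call their residues $u_j$
and $v_j$. Given $\BC$-linear forms $f,f'$ on $\kappa$, pull them back to $\mathcal O$ and extend
them to $\BC$-linear forms $\tilde f,\tilde f'$ on $\BK$. Define $\beta(b)=\tilde f(b/b_k)$ and
$\gamma(c)=\tilde f'(cb_k)$. Since $\tilde f,\tilde f'$ kill the maximal ideal, \eqref{support}
holds, and
$$M_x(\beta,\gamma)=\sum_{j\in P}x_jf(u_j)f'(v_j).$$
It therefore suffices to find $x\in E$ for which $\theta_x=\sum_{j\in P}x_ju_j\ot v_j$ is nonzero
in $\kappa\ot_\BC\kappa$.

In case (a), choose $x\in E$ with $\sum_{j\in P}x_jn_j\neq0$. This element of $\BF$ has nonzero
residue, and that residue is the image of $\theta_x$ under multiplication. In case (b), choose a
nonzero $x\in E$ supported in the class of $k$. Then $M_x\neq0$ by linear independence, so
$\sum_jx_j(b_j/b_k)\ot(c_jb_k)$ is nonzero in $\BK\ot_\BC\BK$. When $x_j\neq0$, both $b_j/b_k$ and
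$c_jb_k=n_jb_k/b_j$ lie in $\BK_0$. The residue map is injective on $\BK_0$, so $\theta_x\neq0$.
This proves the claim.

\smallskip
\emph{Step 3: two valuations with enough such levels.}
Choose a transcendence basis $t_1,\dots,t_e$ of $\BK_0$ over $\BF$ among the ratios that generate
$\BK_0$. Complete it to a transcendence basis $t_1,\dots,t_d$ of $\BK$ over $\BF$ using some of the
$b_j$. Order $\BQ^d$ lexicographically, with later coordinates more significant than earlier ones.
Take the monomial valuation of $\BF(t_1,\dots,t_d)$ that is trivial on $\BF$ and sends $t_i$ to the
$i$-th unit vector. Since $\BK$ is a finite extension of this field, it extends to a valuation
$\nu:\BK^\times\to\BQ^d$.

Let $\nu'$ be $\nu$ followed by projection to the last $d-e$ coordinates. The projection preserves
the order, so $\nu'$ is a valuation. It is trivial on $\BF(t_1,\dots,t_e)$, hence on the algebraic
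extension $\BK_0$. Thus every level of $\nu'$ satisfies (b). There are at least $d-e$ of these
levels, since $\nu'$ takes distinct values on $t_{e+1},\dots,t_d$.

For a level $P$ of $\nu'$, let $d_P$ be the dimension of the $\BQ$-span of the differences
$\nu(b_i)-\nu(b_j)$ with $i,j\in P$ in a common class. Each of $\nu(t_1),\dots,\nu(t_e)$ is such a
difference for some $P$, so $\sum_Pd_P\geq e$. If $d_P=0$, select $P$. If $d_P>0$, select instead
all levels of $\nu$ inside $P$ that satisfy (a). There are at least $d_P+1$ of them: if $i,j$ lie
in one class and $\nu(b_i)\neq\nu(b_j)$, then the levels of $i$ and of $j$ both satisfy (a), and
the differences of $N$ vectors span a space of dimension at most $N-1$. In total we have selected
$$\ell\geq\sum_P(d_P+1)\geq e+(d-e)=d$$
pairwise disjoint sets.

Renumber so that $\nu(b_1)\leq\dots\leq\nu(b_R)$. Then $\nu'(b_j)$ is also nondecreasing in $j$, so
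the selected sets are intervals. List them from left to right as $P_1,\dots,P_\ell$. Step 2 gives
pairs $(\beta_s,\gamma_s)\notin Z(E)$ with $\beta_s(b_j)=0$ for $j>\max P_s$ and $\gamma_s(c_j)=0$
for $j<\min P_s$. If $s<s'$, then $\beta_s(b_j)\gamma_{s'}(c_j)=0$ for all $j$, so
$(\beta_s,\gamma_{s'})\in Z(E)$. These pairs form a ladder.
\end{proof}

\subsection{Proof of Theorem \ref{prim}}

We prove a version that does not assume conciseness.

\begin{proposition}\label{core}
Let $T=\sum_{j=1}^Ra_j\ot b_j\ot c_j$ be primitive, where all $a_j$ are nonzero and the
$b_j\ot c_j$ are linearly independent. Then
$$R\geq\dim\langle a_j\rangle+\dim\langle b_j\rangle+\dim\langle c_j\rangle-2GR(T),$$
with strict inequality if $r_A>GR(T)$.
\end{proposition}

\begin{proof}
The case $R=0$ is trivial, so let $R\geq1$; then $T\neq0$. Replace $A,B,C$ by the three spans and
put $g=GR(T)$. By the hypotheses, $T(A^*)$ has dimension $\aaa$, and each $b_j\ot c_j$ has nonzero
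coefficient in some element of $T(A^*)$. Let $\Lambda$ be a component of $Z(T(A^*))$ of dimension
$\bbb+\ccc-g$. It is nondegenerate by Observation \ref{crit}. The space $E$ of Lemma \ref{key}
contains $T(A^*)$, so that lemma applies and gives a ladder of length at least
$(\bbb+\ccc-g)+\aaa-R$. By Lemma \ref{short} this number is at most $g$, and at most $g-1$ if
$r_A>g$.
\end{proof}

In an expression with $\bR(T)$ terms the $a_j$ are nonzero and the $b_j\ot c_j$ are independent,
since otherwise a term could be removed or absorbed by the others. If $T$ is concise, the three
spans are $A,B,C$. Theorem \ref{prim} follows, the statements about $r_B$ and $r_C$ by permuting
the factors. \qed

\subsection{Proof of Theorem \ref{main}}

As in \cite[\S2]{Geng}, restrict $T$ to a hyperplane that lowers the geometric rank, and repeat
while this is possible. We reach a primitive tensor $T_0$, the restriction of $T$ to subspaces of
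codimensions $p_A,p_B,p_C$. With $\delta=p_A+p_B+p_C$ we have
$$g_0:=GR(T_0)=g-\delta,\qquad SR(T_0)\geq SR(T)-\delta=g_0+h .$$

For any expression $T_0=\sum_{j=1}^Na_j\ot b_j\ot c_j$, with zero terms allowed, let
$\aaa',\bbb',\ccc'$ be the dimensions of the spans of the $a_j$, the $b_j$ and the $c_j$. Let $\rho$
be the largest rank in the span of the $b_j\ot c_j$, and set
$$\Phi=N-\aaa'-\rho,\qquad\Psi=2N-\aaa'-\bbb'-\ccc'.$$
Start with the restriction of an expression of $T$ with $\bR(T)$ terms. By conciseness
$(\aaa',\bbb',\ccc')=(\aaa-p_A,\bbb-p_B,\ccc-p_C)$. The span of the $b_j\ot c_j$ contains the
restriction of $T(\alpha)$ for every $\alpha\in A^*$, so $\rho\geq r_A-p_B-p_C$. Hence
\begin{equation}\label{start}
\Phi\leq\bR(T)-\aaa-r_A+\delta,\qquad\Psi\leq2\bR(T)-\aaa-\bbb-\ccc+\delta .
\end{equation}

Each of the following moves lowers $N$ by one and increases neither $\Phi$ nor $\Psi$.
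\begin{itemize}
\item Delete a term with $a_j=0$. Then $\aaa'$ is unchanged, and each of $\rho,\bbb',\ccc'$ falls
by at most one.
\item Delete a term with $b_j=0$. Then $\rho$ and $\bbb'$ are unchanged, and each of $\aaa',\ccc'$
falls by at most one. A term with $c_j=0$ is treated symmetrically.
\item If no term is zero and $b_k\ot c_k=\sum_{j\neq k}\lambda_jb_j\ot c_j$, delete the $k$-th term
and replace each other $a_j$ by $a_j+\lambda_ja_k$. Then $\rho,\bbb',\ccc'$ are unchanged, and
$\aaa'$ falls by at most one.
\end{itemize}
When no move applies, \eqref{start} still holds, and Proposition \ref{core} gives
$N\geq\aaa'+\bbb'+\ccc'-2g_0$. Moreover $\rho\leq\bbb'$, and each of $\aaa',\bbb',\ccc'$ is at least
$SR(T_0)\geq g_0+h$. Therefore
$$\Phi\geq\ccc'-2g_0\geq h-g_0,\qquad\Psi\geq\aaa'+\bbb'+\ccc'-4g_0\geq3h-g_0 .$$
Together with \eqref{start} and $g_0=g-\delta$, these give \eqref{ineq1} and \eqref{ineq2}. For the
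last assertion, permute the factors so that $r_A=m$. \qed

\subsection{Proof of Theorem \ref{sharp}}

The lower bounds on rank follow from Theorem \ref{main}, Proposition \ref{easy}, and the inequality
$\bR(T)\geq\ccc$ for concise $T$. It remains to prove $\ccc\leq\ccc_{\max}$ and to exhibit extremal
tensors.

\smallskip
\emph{The inequality $\ccc\leq\ccc_{\max}$.} (For spaces of square matrices of bounded rank, this
threshold appears in work of Atkinson and Lloyd \cite{AL}.) It is clear if $g=\aaa$, so let
$g<\aaa$. Let $\Lambda\subset A^*\times B^*$ be a component of $Z(T(C^*))$ of codimension $g$. Its
function field $\BK$ is generated by the images of bases $(a_i)$ of $A$ and $(b_j)$ of $B$. A
transcendence basis chosen among these omits $p$ of the $a_i$ and $g-p$ of the $b_j$, for some
$0\leq p\leq g$. By the exchange property, the possible values of $p$ form an interval.

If $p=g$ were the only value, the closure $X$ of the projection of $\Lambda$ to $A^*$ would have
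dimension $\aaa-g>0$. Then $\Lambda=X\times B^*$, so $T(\alpha)=0$ for $\alpha\in X$, contradicting
conciseness. Likewise $p=0$ is not the only value. So we may take $1\leq p\leq g-1$. The products
$a_ib_j$ of the retained elements are linearly independent in $\BK$, and $T(C^*)$ lies in the
kernel of $A\ot B\to\BK$. Thus
$$\ccc\leq\aaa\bbb-(\aaa-p)(\bbb-g+p)=p\bbb+(g-p)\aaa-p(g-p)\leq(g-1)\bbb+\aaa-(g-1)=\ccc_{\max}.$$

\smallskip
\emph{Part (1), case $\ccc\leq\aaa+\bbb-g$.} Let $w\in\{0,1\}$ have the parity of
$\aaa+\bbb+\ccc-g$, and solve \eqref{dims}:
$$2n=\aaa+\bbb-\ccc-g-w+2,\qquad v=n+\ccc-\bbb,\qquad u=n+\ccc-\aaa .$$
Then $n,u,v$ are positive integers, and by \eqref{count} the tensor $T_{u,v,w,n}$ has rank at most
$\lceil\frac{\aaa+\bbb+\ccc-g}2\rceil$.

\smallskip
\emph{Part (1), case $\aaa+\bbb-g\leq\ccc\leq\ccc_{\max}$.} Let $G_0$ be the graph with edges
$a_ib_i$ for $i\leq g$, $a_ib_g$ for $i>g$, and $a_1b_j$ for $j>g$. It has $\aaa+\bbb-g$ edges, a
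matching of size $g$, and no isolated vertex. If $g<\aaa$, let $G_1$ consist of all edges meeting
$\{a_1,\dots,a_{g-1},b_g\}$. If $g=\aaa$, let $G_1$ be the complete bipartite graph. In either case
$G_1$ contains $G_0$, has $\ccc_{\max}$ edges, and has a vertex cover of size $g$. Apply Example
\ref{graph} to a graph with $\ccc$ edges between $G_0$ and $G_1$.

\smallskip
\emph{Part (2).} The tensor $T_{n,n,w,n}$ has all dimensions equal to $m=2n+w+g-2$, and
$$\bR(T_{n,n,w,n})\leq3n+2w+g-3=m+r_A-g=2m-r_C .$$
If $2r\geq m+g$, take $n=m-r+1$ and $w=2r-m-g$, so that $r_A=r$. If $2r\leq m+g$, take $n=r-g+1$
and $w=m+g-2r$, so that $r_C=r$, and exchange $A$ with $C$. The $1$-generic tensor is $T_{m,g}$ of
Example \ref{onegen}.

\smallskip
\emph{Part (3).} Put $m_1=m-3h$ and $g_1=g-2h$, so that $3\leq g_1\leq m_1$. The first case of Part
(1) gives a concise tensor with all dimensions $m_1$, with $GR=SR=g_1$, and of rank
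$\lceil\frac{3m_1-g_1}2\rceil$. Its direct sum with $\Omega_3^{\op h}$ has geometric rank $g$, slice
rank $g+h$, and rank at most $\lceil\frac{3m-g+3h}2\rceil$.

For the $1_*$-generic case, let
$$T_\varepsilon=\big(\Omega_3^{\op h}\op T_{m_1,g_1}\big)+\varepsilon\,a_0\ot S^{\op h}.$$
Here $a_0$ belongs to the summand $T_{m_1,g_1}$, and a copy of the matrix $S$ of Example \ref{skew}
is placed in the $B\ot C$ block of each copy of $\Omega_3$. At $\varepsilon=0$ this tensor is
concise, with $GR=g$ and $SR=g+h$. For every $\varepsilon$, the difference
$T_\varepsilon-\Omega_3^{\op h}$ has slice rank at most $g_1$, because the new term joins the slice
of $a_0$. So $GR(T_\varepsilon)\leq g$ and $SR(T_\varepsilon)\leq g+h$. By semicontinuity, for
general $\varepsilon\neq0$ both are equalities and $T_\varepsilon$ is concise.

Example \ref{onegen} provides $\alpha$ with $\alpha(a_0)=1$ and $T_{m_1,g_1}(\alpha)$ invertible.
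Extending $\alpha$ by zero gives the invertible matrix
$T_\varepsilon(\alpha)=\varepsilon S^{\op h}\op T_{m_1,g_1}(\alpha)$, so $T_\varepsilon$ is
$1_A$-generic. Finally, $S$ and $\Omega_3(A^*)$ lie in the span of the same five rank one matrices,
so
$$\bR(T_\varepsilon)\leq5h+2m_1-g_1=2m-g+h.$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{equal}}

By Theorem \ref{main}, either equality forces $h=0$. Fix an expression
$T=\sum_{j=1}^Ra_j\ot b_j\ot c_j$ with $R=\bR(T)$.

\smallskip
\emph{Part (1).} Assume $2R=\aaa+\bbb+\ccc-g$. The expression embeds $A^*,B^*,C^*$ in $\BC^R$, and
$T$ becomes the restriction of $\sum x_jy_jz_j$. As $SR(T)=g$, this form vanishes on a product
$A'\times B'\times C'$ of subspaces of $A^*,B^*,C^*$ whose dimensions add up to $2R$. Let
$I_A,I_B,I_C$ be the sets of coordinates that vanish on $A',B',C'$ respectively.

A general $x\in A'$ defines a bilinear form of rank $R-|I_A|$ vanishing on $B'\times C'$, so
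$\dim B'+\dim C'\leq R+|I_A|$. Hence $\dim A'\geq R-|I_A|$, and $A'$ is the whole coordinate subspace
on the complement of $I_A$. The same holds for $B'$ and $C'$, so $|I_A|+|I_B|+|I_C|=R$. Since
$\sum x_jy_jz_j$ vanishes on the product, the three sets cover $\{1,\dots,R\}$, and therefore
partition it. Now $A^*\supset A'$ gives
$$A^*=(A^*\cap\BC^{I_A})\op\BC^{I_B}\op\BC^{I_C},$$
and similarly for $B^*$ and $C^*$. Thus $T$ is the direct sum of its parts on $I_A,I_B,I_C$, and
each nonempty part is diagonal.

Conversely, a diagonal tensor has dimensions $(d,n,n)$ in some order, rank at most $n$, and
geometric rank at most $d$. A direct sum of such tensors therefore has
$2\bR(T)\leq\aaa+\bbb+\ccc-g$, and \eqref{ineq2} gives equality.

\smallskip
\emph{Part (2).} Assume $R=\aaa+r_A-g$, and let $L=\langle b_j\ot c_j\rangle$, which has dimension
$R$. Choose $A',B',C'$ with $T(A',B',C')=0$ whose codimensions $p_A,p_B,p_C$ add up to $g$. The
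subspace $T(A')$ of $L\cap\ker\pi$ has dimension $\aaa-p_A$, so
$$\dim\pi(L)\leq R-\aaa+p_A=r_A-p_B-p_C=n .$$
On the other hand, $\pi(L)$ has a basis of rank one matrices, and it contains a matrix of rank at
least $n$, namely the restriction of a general $T(\alpha)$. So this basis has exactly $n$ elements,
with independent left factors and independent right factors. Equality of dimensions also gives
$L\cap\ker\pi=T(A')\subset T(A^*)$.

Conversely, given $L,B',C'$, let $p=\dim\pi(T(A^*))$. Then $g\leq SR(T)\leq p+\codim B'+\codim C'$,
and so
$$\bR(T)\leq\dim L=\aaa-p+n\leq\aaa+r_A-g.$$
By \eqref{ineq1}, equality holds. \qed

\end{document}
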